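\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\sO}{\mathcal O}
\newcommand{\sI}{\mathcal I}
\newcommand{\sN}{\mathcal N}
\newcommand{\sV}{\mathcal V}
\newcommand{\sT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}

\title{First integrals for nef line bundles in positive characteristic}
\author{Claude}
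\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a nef line bundle of numerical dimension $\nu$ on a normal projective variety of positive characteristic. Suppose that $L$ is numerically trivial on one subvariety of codimension $\nu$ which has a Beauville--Bogomolov decomposition, and whose normal bundle is built from torsion line bundles. We show that the variety carries a pencil of divisors orthogonal to $L^\nu$. The dimension, the numerical dimension and the characteristic are arbitrary. The main tool is a theorem in any number of variables, stating that orbits of commutative profinite groups of formal automorphisms have capacity zero.
\end{abstract}

\maketitle

\section{Introduction}

According to the abundance conjecture, a minimal model of dimension $n$ and numerical dimension $\nu$ is fibred in $K$-trivial varieties of dimension $n-\nu$. The classical strategy has two halves. First one finds some of the expected fibers inside a pluricanonical divisor, using abundance for semi-log canonical (slc) pairs of smaller dimension. Then one shows that these fibers control the geometry at a general point of the variety. The second half is due to Mumford \cite{Mum} for surfaces, and to Miyaoka \cite{Miy} and Kawamata \cite{Kaw} for complex threefolds. In characteristic zero, proofs of abundance in all dimensions have recently appeared \cite{OA0,HJL}.

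In positive characteristic, the input for the first half is abundance for slc surfaces, proved by Tanaka \cite{Tan} and over arbitrary fields by Posva \cite{Pos}; see \cite{Qin} for slc threefolds. The second half has been carried out for threefolds: by Xu \cite{Xu} when $\nu=2$, and in \cite{BWX} ($p>42$) and \cite{OAp} ($p>3$) when $\nu=1$. We know of no result of this kind that holds for all $n$ and $\nu$, even if the expected fibers are abelian varieties.

Our aim is to prove one. Let $L$ be a nef line bundle of numerical dimension $\nu$ on an $n$-fold $X$, and let $H$ be ample. A \emph{first integral} of $L$ is a non-constant rational function whose polar divisor $S$ satisfies
$$L^\nu\cdot H^{n-\nu-1}\cdot S=0.$$
If $L$ is semi-ample, the first integrals are the non-constant functions coming from the base of the associated fibration.

\begin{thmintro}\label{thm:1}
Let $X$ be a normal projective variety over an algebraically closed field of characteristic $p>0$, and $L$ a nef line bundle of numerical dimension $0<\nu<\dim X$. Let $F\subset X$ be a regularly embedded subvariety of codimension $\nu$ such that
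\begin{enumerate}
\item $L|_F$ is numerically trivial,
\item the conormal bundle of $F$ is an iterated extension of torsion line bundles, and
\item $F$ has a finite \'etale cover $A\times Y$, where $A$ is an abelian variety and $Y$ is a smooth projective variety with $H^1(Y,\sO_Y)=0$ and torsion-free Picard group.
\end{enumerate}
Then $L$ has a first integral.
\end{thmintro}

A single subvariety $F$ suffices, and $L$ is not assumed to be effective. Theorem \ref{thm:main} also allows some degenerate $F$. The statement fails in characteristic zero, as is shown by the section of square zero on Serre's ruled surface over an elliptic curve. It also fails without the third hypothesis, by Totaro's curves of genus two over $\overline{\mathbb F}_p$ \cite{Tot}.

Theorem \ref{thm:1} falls short of abundance in two respects. It produces one first integral, whereas abundance predicts $\nu$ algebraically independent ones. It also assumes a decomposition of $F$, which is not available for all $K$-trivial varieties in positive characteristic. What it provides is a reduction of dimension: $X$ is covered by divisors on which $L$ has numerical dimension at most $\nu-1$. In particular, $L$ cannot be big on all proper subvarieties through a very general point. The proof in characteristic zero reduces to a case of this kind; see \cite[Theorem 3.1]{HJL}.

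Here is an outline of the proof when $F=A$. After an isogeny, the translations of $A$ extend to each infinitesimal neighborhood of $A$ in $X$. The kernels of these isogenies play the role of a holonomy group, which may be infinite. We show that its orbits are nevertheless thin. For groups acting on a formal polydisc, the statement is as follows.

\begin{thmintro}[Theorem \ref{thm:local}]\label{thm:2}
Let $\Gamma$ be a commutative group of automorphisms of $k[[x_1,\dots,x_\nu]]$, with $k$ algebraically closed and $\nu\ge1$, acting through a finite quotient modulo each power of the maximal ideal. Let $\gamma(t)$ be an arc through the origin, and set
$$\sI_a=\{f\in k[[x,t]] : f(g\gamma(t),t)\equiv0 \bmod t^a\text{ for all }g\in\Gamma\}.$$
Then the Hilbert--Samuel multiplicities satisfy $\inf_a e(\sI_a)/a^{\nu+1}=0$.
\end{thmintro}

Thinness allows us to construct an auxiliary section that vanishes to high order along the orbit of an algebraic arc. For degree reasons, this section has large multiplicity at a very general point of $X$. A zero estimate then gives the first integral.

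For $\nu=1$, Theorem \ref{thm:2} is closely related to the work of Sen \cite{Sen} and Wintenberger \cite{Win} on commutative automorphism groups of local fields. Our proof uses no ramification theory. It exploits the symmetry of $f(gh\gamma)$ in $g$ and $h$, and was suggested by Siciak's theorem on separately analytic functions \cite{Sic}. The global argument follows the pattern of Diophantine algebraization proofs such as \cite{Bos}, and the zero estimate adapts the method of \cite{Fal,EKL}.

\subsection*{Applications}
In the strategy described above, $F$ is a fiber of a fibration on a divisor. In this setting we obtain the following.

\begin{thmintro}[Theorem \ref{thm:divisor}]\label{thm:3}
Let $X$ be as in Theorem \ref{thm:1} and $D\subset X$ an integral Cartier divisor with $\sO_D(D)$ semi-ample. Assume that the general fiber of the associated contraction of $D$ has positive dimension and satisfies the third hypothesis of Theorem \ref{thm:1}. Then $\sO_X(D)$ has a first integral.
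\end{thmintro}

When $X$ is $\mathbb Q$-factorial of Picard number two, Theorem \ref{thm:1} shows that a multiple of $L$ moves up to numerical equivalence (Corollary \ref{cor:rank}).

\section{Preliminaries}

\subsection{Conventions and notation}
The base field $k$ is algebraically closed. It has characteristic $p>0$, although this is not used in Section \ref{sec:local}. Varieties are integral.

Throughout, $X$ is a normal projective variety of dimension $n$, and $L$ is a nef line bundle of numerical dimension $0<\nu<n$. We put $m=n-\nu$. We fix a very ample line bundle $H$ and a constant $c_0>0$ such that
\begin{equation}\label{eq:growth}
h^0(X,L^\lambda\otimes H)\ge c_0\lambda^\nu\quad\text{for }\lambda\gg0.
\end{equation}
Any large enough power of an ample bundle will do. Indeed, by Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, the left-hand side is then a polynomial in $\lambda\ge0$, and its coefficient of $\lambda^\nu$ is non-zero because $L^\nu\cdot H^m>0$.

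A subvariety $W\subset X$ of codimension $d$, with $1\le d\le\nu$, is \emph{vertical} if
$$L^{\nu-d+1}\cdot H^{m-1}\cdot W=0.$$
Thus a first integral is a non-constant rational function with poles only along vertical divisors.

\subsection{Leaves of abelian type}

\begin{definition}\label{def:leaf}
Let $F\subset X$ be a connected, regularly embedded closed subscheme of codimension $\nu$ on which $L$ is numerically trivial. We call $F$ a \emph{leaf of abelian type} if there exist a finite \'etale cover $F_0\to F$, a flat morphism $\pi\colon F_0\to A$ to an abelian variety, and a tower $\cdots\to F_1\to F_0$ of finite \'etale Galois covers of $F_0$ with abelian groups $\Gamma_i$, such that:
\begin{enumerate}
\item the maps $\pi_i\colon F_i\to A$ satisfy $\pi_{i*}\sO_{F_i}=\sO_A$ and $\varinjlim_i R^1\pi_{i*}\sO_{F_i}=0$;
\item the conormal bundle of $F$ pulls back on $F_0$ to $\pi^*\sN$, where $\sN$ is an iterated extension of torsion line bundles on $A$.
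\end{enumerate}
Both $A$ and the tower may be trivial.
\end{definition}

\begin{examples}\label{ex}
Let $F$ be as in the first sentence of Definition \ref{def:leaf}, and suppose that its conormal bundle is an iterated extension of torsion line bundles. Then $F$ is a leaf of abelian type in the following cases.
\begin{enumerate}
\item $F$ has a cover $F_0=A\times Y$ as in Theorem \ref{thm:1}. Take the trivial tower and the projection $\pi$. Every torsion line bundle on $F_0$ comes from $A$. Since $R^1\pi_*\sO_{F_0}=0$, so does every extension of bundles coming from $A$. By the classification of surfaces \cite{BM}, for $p\ge5$ this covers all smooth $F$ of dimension at most two with $K_F\equiv0$.
\item $F$ is a cycle of rational curves. Its connected \'etale covers are again cycles. Those of degree prime to $p$ kill the torsion line bundles, and the one of degree $p$ kills $H^1(\sO)$. Take $A=0$, a cover $F_0$ trivializing the conormal bundle, and the tower of degrees $p^i$.
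\end{enumerate}
\end{examples}

\subsection{Preliminary results}
Choose a separating transcendence basis $w_1,\dots,w_n$ of $k(X)$. The substitution $w_i\mapsto w_i+\xi_i$ extends uniquely to a homomorphism
$$\sT\colon k(X)\longrightarrow k(X)[[\xi_1,\dots,\xi_n]],\qquad \sT f=\sum_\alpha(\partial^\alpha f)\,\xi^\alpha,$$
with $\partial^0f=f$. Fix non-zero rational sections of $L$ and $H$, so that sections of $L^\lambda\otimes H$ become rational functions. Cover $X$ by finitely many affine open sets $V$ on which $L$ and $H$ have generators $l_V,h_V\in k(X)$.

\begin{lemma}\label{lem:taylor}
There exist $\beta\ge1$ and a divisor $B\in|\beta H|$, with local equations $b_V$, such that $\sT(\sO(V))$, $\sT(l_V)/l_V$ and $\sT(h_V)/h_V$ lie in $\sO(V)[[\xi/b_V]]$ for every $V$. Consequently, for all $\lambda\ge0$,
$$\partial^\alpha H^0(X,L^\lambda\otimes H)\subset H^0\bigl(X,L^\lambda\otimes H(|\alpha|B)\bigr).$$
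\end{lemma}

\begin{proof}
This is Eisenstein's argument. Let $f\in k(X)$ and $\varepsilon=\sT f-f$. Expanding a separable equation for $f$ over $k(w)$ gives $\varepsilon=Q(\xi,\varepsilon)$, where $Q$ is a polynomial over $k(X)$ in which the monomials $1$ and $\varepsilon$ do not occur. Let $b\in\sO(V)$ be a common denominator of its coefficients. After the substitution $\xi=b^2\xi'$, $\varepsilon=b\varepsilon'$, the equation has the same shape and has coefficients in $\sO(V)$. Solving it recursively gives $\varepsilon\in\sO(V)[[\xi/b^2]]$.

Apply this to $l_V$, to $h_V$ and to finitely many generators of the algebra $\sO(V)$. The series $\varepsilon$ have no constant term, so the factors $1/l_V$ and $1/h_V$ can be absorbed in the denominator. It remains to take $B$ large enough.
\end{proof}

Let $U\subset X\setminus B$ be a dense smooth open set on which the $w_i$ are \'etale coordinates and the chosen rational sections generate $L$ and $H$. On $U$, the $\partial^\alpha$ are the Hasse derivatives, so they detect multiplicities.

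\begin{lemma}\label{lem:zero}
For every $c>0$ there is a $\lambda_0$ with the following property. If $\lambda\ge\lambda_0$ and a non-zero $\sigma\in H^0(X,L^\lambda\otimes H)$ has multiplicity at least $c\lambda$ at a closed point $x\in U$, then $x$ lies on a vertical subvariety.
\end{lemma}

\begin{proof}
We use real numbers $\min\{1,c\}>\eta_n>\dots>\eta_0>0$, to be chosen below, and we take $\lambda_0=1/\eta_0$. The closed sets
$$E_i=\{y\in U:\mult_y\sigma>\eta_i\lambda\}$$
satisfy $x\in E_n\subset\dots\subset E_0\ne U$. Choose a chain of irreducible components of the $E_i$ through $x$. For dimension reasons, two consecutive terms agree. Let $W\subset X$ be the closure of this common component of $E_i$ and $E_{i+1}$, and let $d\ge1$ be its codimension.

By Lemma \ref{lem:taylor}, the $\partial^\alpha\sigma$ with $|\alpha|\le\eta_i\lambda$ span a linear subsystem of $M=L^\lambda\otimes H(\lfloor\eta_i\lambda\rfloor B)$. Its base locus on $U$ is $E_i$. Its members have multiplicity at least $(\eta_{i+1}-\eta_i)\lambda$ along $W$.

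Intersect $X$ successively with $d$ general members, keeping at each step only the components that contain $W$. Each intersection is proper, because $W$ is a component of the base locus. We end with a multiple of $[W]$ whose coefficient is at least $((\eta_{i+1}-\eta_i)\lambda)^d$. Discarding components can only lower intersection numbers with nef classes, and $M$ is nef. Hence, for every product $P$ of $n-d$ nef classes,
$$(\eta_{i+1}-\eta_i)^d\,W\cdot P\le\lambda^{-d}M^d\cdot P\le\bigl(L+(\beta+1)\eta_iH\bigr)^d\cdot P.$$
Take $P=L^{\nu-d+1}H^{m-1}$ if $d\le\nu$, and $P=H^{n-d}$ if $d>\nu$. In both cases $L^d\cdot P=0$. So the right-hand side is at most $C\eta_i$, where $C$ depends only on $X,L,H$ and $\beta$.

Choose the $\eta_i$ in decreasing order so that $C\eta_i<(\eta_{i+1}-\eta_i)^n$ for all $i<n$. Then the non-negative integer $W\cdot P$ is zero. This excludes $d>\nu$ and shows that $W$ is vertical.
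\end{proof}

\begin{lemma}\label{lem:family}
Suppose that $L$ has no first integral, and let $k'\supset k$ be algebraically closed. Then the vertical subvarieties of $X_{k'}$ are contained in a countable union of proper closed subsets.
\end{lemma}

\begin{proof}
Vertical subvarieties are parametrized by countably many subvarieties of the Hilbert scheme of $X$ over $k$. Suppose that one of these families, with members of codimension $d$, dominates $X$. Cut its base by general hyperplanes and take closures. We obtain a projective variety $P$ of dimension $d$ and a subvariety $\mathcal W\subset X\times P$ that is generically finite and surjective over $X$, with vertical general fiber over $P$.

Let $Q$ be a very ample effective divisor on $P$. Let $\Sigma$ be the set of triples $(i,j,l)$ of sum $n$ such that $L^i\cdot Q^j\cdot H^l>0$ on $\mathcal W$. Then
$$(0,d,n-d)\in\Sigma,\qquad(\nu-d+1,d,m-1)\notin\Sigma.$$
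The volume polynomial of nef divisors on a projective variety is Lorentzian \cite[Theorem 4.6]{BH}, so its support $\Sigma$ is $M$-convex. In particular, if $v,v'\in\Sigma$ and $v_2<v'_2$, then there is an index $j$ with $v_j>v'_j$ and $v+e_2-e_j\in\Sigma$.

Assume that $(\nu,1,m-1)\in\Sigma$, and apply this exchange $d-1$ times with $v'=(0,d,n-d)$. Since $m-1<n-d$, we have $j=1$ each time. We reach $(\nu-d+1,d,m-1)$, a contradiction. So $L^\nu\cdot Q\cdot H^{m-1}=0$. It follows that every prime divisor of $X$ contained in the image of $\mathcal W\times_PQ$ is vertical.

Take a non-constant function on $P$ that is regular outside $Q$, and view it in $k(\mathcal W)$. It is integral over the local ring of every non-vertical prime divisor of $X$. Its minimal polynomial over $k(X)$ has a non-constant coefficient, and this coefficient is a first integral.
\end{proof}

\section{Orbits of commutative groups}\label{sec:local}

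This section is independent of $X$ and $L$.

\begin{assumption}\label{ass}
Let $A$ be an abelian variety, and let $Z$ be a smooth formal scheme with reduced subscheme $A$ of codimension $\nu\ge1$. Let $I$ be the ideal of $A$, and put $Z_r=V(I^r)$. We are given smooth proper commutative group schemes $G_r$, with finite surjective homomorphisms
$$\cdots\longrightarrow G_2\longrightarrow G_1=A,$$
and compatible faithful actions of $G_r$ on $Z_r$. The action of $G_1$ on $Z_1=A$ is by translations. Finally, we are given an arc $\gamma\colon\Spf k[[t]]\to Z$.
\end{assumption}

On $Z\times\Spf k[[t]]$, let $\fm=(I,t)$. Let $\sI_a$ be the ideal of the scheme-theoretic image of the finite morphism
$$G_a\times\Spec k[t]/(t^a)\longrightarrow Z\times\Spf k[[t]],\qquad(g,t)\longmapsto(g\gamma(t),t).$$
Since $G_r\to G_a$ is faithfully flat for $r\ge a$, we may use $G_r$ in place of $G_a$. Therefore
$$\fm^a\subset\sI_a\subset\sI_1=\fm,\qquad\sI_a\sI_b\subset\sI_{a+b},$$
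and these ideals are stable under the group actions.

Put $d=\nu+1$. For an ideal $\fa\subset\fm$ containing a power of $\fm$, let $\ell(\fa)$ be its colength at the generic point of $A$. Let $e(\fa)=\lim_j d!\,\ell(\fa^j)/j^d$ be its multiplicity there. The local ring is regular of dimension $d$, so Lech's inequality \cite{Lec} gives
\begin{equation}\label{eq:lech}
e(\fa)\le d!\,\ell(\fa).
\end{equation}

\begin{theorem}\label{thm:local}
Under Assumption \ref{ass}, we have $\inf_a e(\sI_a)/a^d=0$.
\end{theorem}

Theorem \ref{thm:2} is the case $A=0$. Let $\theta\le1$ denote the infimum, and suppose that $\theta>0$. We reach a contradiction in three steps.

\subsection{Choice of a level}
Let $\Lambda=k[[z,x,t]]$ be the complete local ring of $Z\times\Spf k[[t]]$ at $\gamma(0)$. Here $z$ restricts to a system of parameters on $A$, and $x=(x_1,\dots,x_\nu)$ generates $I$. Put $\fp=(x,t)$. Colengths and multiplicities can be computed in $\Lambda_\fp$. We keep the notation $\sI_a$ for the induced ideals of $\Lambda$ and of its quotients.

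\begin{claim}\label{cl:order}
We have $\sI_a\subset\fp^{\lceil\theta a\rceil}$.
\end{claim}

\begin{proof}
Let $f\in\sI_a$ have order $w$ along $\fp$. Choose general regular parameters $y_1,\dots,y_\nu$ of $\Lambda_\fp$, so that $(f,y_1,\dots,y_\nu)$ has colength $w$. Since $\sI_a\Lambda_\fp$ contains $(f,y_1^a,\dots,y_\nu^a)$, we get $\theta a^d\le e(\sI_a)\le wa^\nu$.
\end{proof}

If the groups $G_r$ were eventually equal to one group $G$, we would have $\ell(\sI_a)\le a\deg(G\to A)$. Since $d\ge2$, \eqref{eq:lech} would give $\theta=0$. So there are arbitrarily large $s$ such that $G_{s+1}\to G_s$ has a non-trivial scheme-theoretic kernel.

Fix an integer $u\ge1$ and such an $s>u$, and put
$$b=\lfloor s/\theta\rfloor,\qquad r=b+s+1,\qquad\Pi=\ker(G_r\to G_s).$$
The finite group scheme $\Pi$ acts trivially on $Z_s$ and non-trivially on $Z_{s+1}$.

Let $O=k[[z,x]]/(x)^r$. Let $R$ be the completed semi-local ring of $G_r$ along the kernel of $G_r\to A$. The action and the orbit map give homomorphisms
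$$\rho\colon O\to R\,\widehat\otimes\,O,\qquad\Phi\colon O[t]/(t^r)\to R[t]/(t^r),\quad\Phi(f)(g)=f(g\gamma(t),t).$$
Completion is exact, so $\sI_a=\Phi^{-1}((t^a))$ for $a\le r$. For $f$ in $O[t]/(t^r)$ or in $R[t]/(t^r)$, we write
$$\delta f=\rho_\Pi(f)-f\otimes1,$$
where $\rho_\Pi$ is the coaction of $\sO(\Pi)$. The operator $\delta$ commutes with $\Phi$.

\subsection{A function that separates nearby points of the orbit}
Let $V\subset R$ be the space of all $\chi$ such that $\Phi(P)\equiv t^b\chi\bmod t^{b+1}$ for some $P\in O[t]/(t^r)$. Commutativity enters through the next claim.

\begin{claim}\label{cl:cross}
Let $f\in O$, and write $\rho(f)=\sum\chi_{\beta\alpha}\otimes z^\beta x^\alpha$. Then $\chi_{\beta\alpha}\in V$ whenever $|\alpha|\le s$.
\end{claim}

\begin{proof}
Put $T=k[t]/(t^{b+1})$, and let $\bar\Phi\colon O\otimes T\to R\otimes T$ be the reduction of $\Phi$. It is a finite homomorphism, so its image is a closed $T$-submodule. The $T$-module $T$ is isomorphic to its $k$-linear dual. Hence the image of $\bar\Phi$ is the common kernel of the continuous $T$-linear maps $\mu\colon R\otimes T\to T$ with $\mu\circ\bar\Phi=0$. Fix such a $\mu$. We must show that $\mu(t^b\chi_{\beta\alpha})=0$ for $|\alpha|\le s$.

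Consider the element
$$\Psi=\sum\chi_{\beta\alpha}\otimes\bar\Phi(z^\beta x^\alpha)\in R\,\widehat\otimes\,R\otimes T.$$
It is the function $(g,h)\mapsto f(gh\gamma(t))$. Since $G_r$ is commutative, $\Psi$ is symmetric in the two factors $R$. Applying $\mu$ to the second factor gives zero, so applying it to the first factor also gives zero. In other words,
$$f_\mu:=\sum\mu(\chi_{\beta\alpha})\,z^\beta x^\alpha$$
lies in the kernel $\sI_{b+1}$ of $\bar\Phi$.

As $\theta(b+1)>s$, Claim \ref{cl:order} gives $f_\mu\in\fp^{s+1}$. Thus $\mu(\chi_{\beta\alpha})\in tT$ for $|\alpha|\le s$, and multiplying by $t^b$ gives zero.
\end{proof}

\begin{claim}\label{cl:unit}
There exist $P\in\sI_b$ and a linear form $\omega$ on $\sO(\Pi)$ such that $\Phi\bigl((1\otimes\omega)\delta P\bigr)$ is $t^b$ times a unit.
\end{claim}

\begin{proof}
Suppose that $\delta$ vanishes on $V$. By Claim \ref{cl:cross}, the coaction $\rho$ is then invariant modulo $(x)^{s+1}$ under translation by $\Pi$. Evaluating at the identity of $G_r$, we find that $\Pi$ acts trivially on $O/(x)^{s+1}$. Since $Z_{s+1}$ is irreducible without embedded points, $\Pi$ acts trivially on $Z_{s+1}$. This contradicts the choice of $s$.

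So there exist $\chi\in V$ and $\omega$ with $\chi':=(1\otimes\omega)\delta\chi\ne0$. Each continuous linear form $\zeta$ on $R$ acts by convolution on $R$ and on $O$. This action commutes with $\Phi$ and with $\delta$. In particular, it preserves $V$.

The value of $\zeta*\chi'$ at a closed point $g$ of $\Spec R$ is $\zeta$ applied to the translate of $\chi'$ by $g$. This translate is non-zero. There are finitely many such $g$ and $k$ is infinite, so for some $\zeta$ all these values are non-zero. Then $\zeta*\chi'$ is a unit. Choose $P$ with $\Phi(P)\equiv t^b(\zeta*\chi)\bmod t^{b+1}$.
\end{proof}

\subsection{Conclusion of the proof}
Put $j=\lceil b/u\rceil$. Then $\fp^r\subset\sI_u^j\subset\sI_b$. All the ideals below contain $\fp^r$, so we may compute in $O[t]/(t^r)$.

\begin{claim}\label{cl:colon}
We have $(\sI_u^j:P)\subset\sI_{s-u}$.
\end{claim}

\begin{proof}
Since $\Pi$ acts trivially on $Z_s$, the element $\Phi(\delta f)$ is divisible by $t^s$ for every $f$. For $f_1,\dots,f_j\in\sI_u$ we have
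$$\delta(f_1\cdots f_j)=\prod_i(f_i+\delta f_i)-\prod_if_i.$$
Its image under $\Phi$ is divisible by $t^{u(j-1)+s}$, hence by $t^{b+s-u}$. By additivity, $\Phi(\delta f)$ is divisible by $t^{b+s-u}$ for all $f\in\sI_u^j$.

Suppose that $fP\in\sI_u^j$, and write
$$\delta(fP)=f\,\delta P+\delta f\cdot\rho_\Pi(P).$$
The image of the last term under $\Phi$ is divisible by $t^{s+b}$. Hence $\Phi(f)\Phi(\delta P)$ is divisible by $t^{b+s-u}$. Applying $\omega$ and using Claim \ref{cl:unit}, we see that $t^{s-u}$ divides $\Phi(f)$.
\end{proof}

Multiplication by $P$ embeds $\Lambda/(\sI_u^j:P)$ in $\sI_b/\sI_u^j$. By Claim \ref{cl:colon},
$$\ell(\sI_{s-u})+\ell(\sI_b)\le\ell(\sI_u^j).$$
Together with \eqref{eq:lech} and the definition of $\theta$, this gives
$$\theta(s-u)^d+\theta b^d\le d!\,\ell(\sI_u^j).$$
Divide by $b^d$ and let $s$ tend to infinity, with $u$ fixed. Since $s/b\to\theta$ and $j/b\to1/u$, we obtain
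$$\theta^{d+1}+\theta\le e(\sI_u)/u^d.$$
Taking the infimum over $u$ gives $\theta^{d+1}\le0$. This contradiction proves Theorem \ref{thm:local}.\qed

\section{Existence of first integrals}

In view of Examples \ref{ex}, the following result contains Theorem \ref{thm:1}.

\begin{theorem}\label{thm:main}
If $X$ contains a leaf of abelian type, then $L$ has a first integral.
\end{theorem}

We argue by contradiction. Leaves of abelian type are preserved by extension of the base field. By Lemma \ref{lem:family}, we may therefore assume that $k$ is uncountable and that all vertical subvarieties lie in a countable union $\Xi$ of proper closed subsets. We use the notation of Definition \ref{def:leaf}.

\subsection{Reduction to a thickening of an abelian variety}
Let $J$ be the ideal of $F$. The \'etale cover $F_i\to F$ extends uniquely to an \'etale cover $X_{i,r}$ of $V(J^r)$. Define sheaves of rings on the topological space of $A$ by
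$$\sO_r=\varinjlim_i\pi_{i*}\sO_{X_{i,r}}.$$
As $F$ is regularly embedded, the kernel of $\sO_{X_{i,r+1}}\to\sO_{X_{i,r}}$ is $\pi_i^*\Sym^r\sN$. Definition \ref{def:leaf} and the projection formula give $\sO_1=\sO_A$ and exact sequences
$$0\to\Sym^r\sN\to\sO_{r+1}\to\sO_r\to0.$$
Thus $Z_r=(A,\sO_r)$ is a scheme of finite type. The $Z_r$ form a formal thickening $Z$ of $A$ with associated graded algebra $\Sym\sN$. Since $A$ is smooth, $Z$ is locally the product of an open subset of $A$ with a formal polydisc of dimension $\nu$.

Fix $r$. By finite generation, $\pi_{i*}\sO_{X_{i,r}}=\sO_r$ for $i\gg0$. For such $i$, the group $\Gamma_i$ acts on $Z_r$, and it acts trivially on the associated graded algebra. We also get a $\Gamma_i$-equivariant morphism
$$q\colon X_{i,r}\longrightarrow Z_r$$
extending $\pi_i$. It is flat by the local criterion, because $\pi_i$ is flat and the graded pieces of $\sO_{X_{i,r}}$ are the pullbacks of those of $\sO_r$.

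\subsection{Extending the translations}

\begin{claim}\label{cl:action}
There exist integers $N_r\ge1$ and morphisms $\phi_r\colon A\times Z_r\to Z_r$ such that:
\begin{enumerate}
\item $\phi_r(g,z)=N_rg+z$ on $A\times A$, and $\phi_r(0,-)=\mathrm{id}$;
\item $N_r$ divides $N_{r+1}$, and $\phi_{r+1}(g,-)$ restricts to $\phi_r\bigl((N_{r+1}/N_r)g,-\bigr)$;
\item $\phi_r$ is an action of $A$ that commutes with $\Gamma_i$.
\end{enumerate}
\end{claim}

\begin{proof}
The bundle $E=\Omega_Z|_A$ is an extension of $\Omega_A$ by $\sN$, hence an iterated extension of torsion line bundles. Since $[p]^*$ vanishes on $H^1(A,\sO_A)$, the bundle $[N_1]^*E$ is trivial for some $N_1$. So $E$ comes from a representation of $A[N_1]$, and it is equivariant for the action $\phi_1(g,z)=N_1g+z$.

Suppose that $\phi_r$ is given. By the local description of $Z$, it extends locally to a morphism $A\times Z_{r+1}\to Z_{r+1}$. By the equivariance of $E$, the local extensions form a torsor under $\mathrm{pr}_2^*W$, where $W=E^\vee\otimes\Sym^r\sN$. The obstruction to a global extension lies in
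$$H^1(A\times A,\mathrm{pr}_2^*W)=H^1(A,W)\oplus\bigl(H^1(A,\sO_A)\otimes H^0(A,W)\bigr).$$
Its first component is its restriction to $\{0\}\times A$. This vanishes, because the identity extends. The second component is killed by pullback along $[p]\times\mathrm{id}$. So we obtain $\phi_{r+1}$ with $N_{r+1}=pN_r$. After correcting it by an element of $H^0(A,W)$, we have $\phi_{r+1}(0,-)=\mathrm{id}$.

It remains to prove the third property. The morphism $(\mathrm{pr}_1,\phi_r)$ is an automorphism of $A\times Z_r$. Indeed, for $r\ge2$ its determinant on the conormal bundle is a section of a numerically trivial line bundle on $A\times A$. This section is non-zero along $\{0\}\times A$, so it vanishes nowhere.

Now let $P$ be a proper variety and $\psi\colon P\times Z_r\to Z_r$ a morphism which is the projection on topological spaces. For each affine open $V\subset Z_r$, the map $P\times V\to V$ factors through the projection. So $\psi$ does not depend on the point of $P$. Writing $\phi_g=\phi_r(g,-)$, we apply this to the families
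$$\phi_{g+h}^{-1}\phi_g\phi_h\qquad\text{and}\qquad\phi_g^{-1}\tau^{-1}\phi_g\tau\quad(\tau\in\Gamma_i).$$
Both are the identity at the origin, hence everywhere.
\end{proof}

Let $G_r$ be the quotient of $A\times\Gamma_i$, for $i\gg0$, by the kernel of its action on $Z_r$. These groups and their actions are as in Assumption \ref{ass}.

\subsection{The auxiliary section}
Choose a closed point $y\in F$. Let $C$ be the normalization of an integral curve in $X$ that passes through $y$ and through a point of $U\setminus\Xi$. Let $\gamma\colon C\to X$ be the natural map, $o\in C$ a point over $y$, and $t$ a uniformizer at $o$.

Lift $y$ compatibly to all the $F_i$. Then the formal arc of $\gamma$ at $o$ lifts to the \'etale covers, and composing with $q$ gives an arc in $Z$. Let $\sI_a$ be the ideals attached to this arc in Section \ref{sec:local}. Put
$$M_\lambda=(L^\lambda\otimes H)\boxtimes\sO_C(\lambda o),\qquad
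\fa_u=\{f\in\widehat\sO_{X,y}[[t]]:f(\gamma(t),t)\equiv0\bmod t^u\}.$$

\begin{claim}\label{cl:aux}
For every $N>0$ there is a $u\ge1$ with the following property. For all $\lambda\gg0$, some non-zero $\sigma\in H^0(X\times C,M_\lambda)$ has its germ at $(y,o)$ in $\fa_u^j$, where $j=\lceil N\lambda/u\rceil$.
\end{claim}

\begin{proof}
Take any $u$, and let $r=uj$ and $T_r=\Spec k[t]/(t^r)$. The ideal $\sI_u^j$ defines a $G_r$-stable closed subscheme $\Delta\subset Z_r\times T_r$. The graded pieces $\sV_l$ of $\sO_\Delta$ for the $\fm$-adic filtration are translation-invariant coherent sheaves on $A$. They are therefore homogeneous vector bundles, and so iterated extensions of numerically trivial line bundles \cite[Theorem 4.17]{Muk}. Their ranks add up to $\ell(\sI_u^j)$.

The preimage of $\Delta$ in $X_{i,r}\times T_r$ is $\Gamma_i$-stable, so it descends to a closed subscheme $\Delta_0\subset X_{0,r}\times T_r$. Since $q$ is flat and $\Gamma_i$ acts trivially on the $\sV_l$, the sheaf $\sO_{\Delta_0}$ has a filtration with graded pieces $\pi^*\sV_l$.

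The numerically trivial line bundles $Q$ on $F_0$ form a bounded family \cite{Kle}. So there is a constant $c_1$ with $h^0(F_0,H\otimes Q)\le c_1$ for all of them. As $L$ is numerically trivial on $F_0$, we get
$$h^0(\Delta_0,M_\lambda)\le c_1\,\ell(\sI_u^j)=\frac{c_1N^{\nu+1}}{(\nu+1)!}\cdot\frac{e(\sI_u)}{u^{\nu+1}}\,\lambda^{\nu+1}+O(\lambda^\nu),$$
where the implied constant depends on $u$ and $N$. On the other hand, \eqref{eq:growth} gives $h^0(X\times C,M_\lambda)\ge\frac12c_0\lambda^{\nu+1}$ for $\lambda\gg0$.

By Theorem \ref{thm:local}, we can choose $u$ so that the first leading coefficient is less than $\frac12c_0$. Then for $\lambda\gg0$, some non-zero $\sigma$ pulls back to zero on $\Delta_0$.

The \'etale covers induce isomorphisms of complete local rings. The orbit of our arc contains the arc itself, so $\sI_u$ pulls back into $\fa_u$. Moreover $J^r$ and $t^r$ lie in $\fa_u^j$. Hence the germ of $\sigma$ lies in $\fa_u^j$.
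\end{proof}

\subsection{Conclusion of the proof}
Let $B$ be the divisor of Lemma \ref{lem:taylor}, and set
$$N_0=1+\deg\gamma^*\bigl(L\otimes H(B)\bigr).$$
Apply Claim \ref{cl:aux} with $N=2N_0+1$. Put $c=\min\{1,N/(2u)\}$, which does not depend on $\lambda$. We let the operators $\partial^\alpha$ act on $\sigma$ through the factor $X$.

\begin{claim}\label{cl:liouville}
If $|\alpha|\le c\lambda$, then $\partial^\alpha\sigma$ vanishes on the graph of $\gamma$.
\end{claim}

\begin{proof}
Choose a chart $V\ni y$ as in Lemma \ref{lem:taylor}, and put $\xi'=\xi/b_V$. Applying $\sT$ and then restricting the coefficients to $\gamma$ defines a local $k[[t]]$-homomorphism
$$\Theta\colon\widehat\sO_{X,y}[[t]]\longrightarrow k[[t,\xi']].$$
It sends $\fa_u$ into $(t^u,\xi')$.

Trivialize $\sO_C(\lambda o)$ at $o$, and write $\sigma=l_V^\lambda h_Vf$ with $f\in\fa_u^j$. We regard $\partial^\alpha\sigma$ as a section of $M_\lambda(|\alpha|B)$. By Lemma \ref{lem:taylor}, its restriction to the graph is given near $o$ by the coefficient of $\xi'^\alpha$ in a multiple of $\Theta(f)$. Since $\Theta(f)\in(t^u,\xi')^j$ and $|\alpha|\le j/2$, this restriction vanishes at $o$ to order at least
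$$u(j-|\alpha|)\ge uj/2>N_0\lambda.$$
Since $|\alpha|\le\lambda$, it is a section of a line bundle of degree at most $N_0\lambda$ on $C$. So it is zero.
\end{proof}

Fix $\lambda$ large enough for Claim \ref{cl:aux}, and for Lemma \ref{lem:zero} with this value of $c$. For all but countably many $v\in C$, the section $\sigma(-,v)\in H^0(X,L^\lambda\otimes H)$ is non-zero and $\gamma(v)\in U\setminus\Xi$. By Claim \ref{cl:liouville}, this section has multiplicity at least $c\lambda$ at $\gamma(v)$. By Lemma \ref{lem:zero}, the point $\gamma(v)$ lies on a vertical subvariety. This contradicts $\gamma(v)\notin\Xi$, and Theorem \ref{thm:main} is proved.\qed

\section{Applications}

\subsection{Divisors with semi-ample normal bundle}

\begin{theorem}\label{thm:divisor}
Let $D$ be an integral Cartier divisor on a normal projective variety $X$ such that $\sO_D(D)$ is semi-ample, and let $D\to T$ be the associated contraction. Assume that its general fiber has positive dimension and is of one of the two kinds listed in Examples \ref{ex}. Then $\sO_X(D)$ has a first integral.

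In particular, let $(X,\Delta)$ be a pair with $K_X+\Delta\equiv aD$ for some $a>0$. Then $X$ is covered by a pencil of divisors on which $K_X+\Delta$ has numerical dimension at most $\nu(K_X+\Delta)-1$.
\end{theorem}

\begin{proof}
The line bundle $L=\sO_X(D)$ is nef, because it is effective and nef on $D$. Its numerical dimension is $\nu=\dim T+1<\dim X$.

Let $F$ be a general fiber. It lies over a smooth point of $T$ above which $D\to T$ is flat. Hence $F$ is regularly embedded in $X$, of codimension $\nu$, and its conormal bundle is an extension of $\sO_F^{\oplus(\nu-1)}$ by $\sO_F(-D)$. The line bundle $L|_F$ is torsion. So $F$ is a leaf of abelian type by Examples \ref{ex}, and Theorem \ref{thm:main} applies.

The members of the pencil defined by a first integral are linearly equivalent to its polar divisor. Their components are therefore vertical, which proves the last statement.
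\end{proof}

\subsection{Varieties of Picard number two}

\begin{corollary}\label{cor:rank}
In the situation of Theorem \ref{thm:main}, assume that $X$ is $\mathbb Q$-factorial of Picard number two. Then a positive multiple of $L$ is numerically equivalent to a divisor of Iitaka dimension at least one.
\end{corollary}

\begin{proof}
Intersection with $L^\nu\cdot H^{m-1}$ is a linear form on $N^1(X)_{\mathbb Q}$. It is positive on $H$ and zero on $L\not\equiv0$, so its kernel is spanned by $L$. The polar divisor of a first integral lies in this kernel. It is non-zero and effective, and it moves in a pencil.
\end{proof}

\begin{thebibliography}{BWX26}

\bibitem[BWX26]{BWX} F.~Bernasconi, J.~Witaszek and Z.~Xu, \emph{Abundance for threefolds in characteristic $p>42$}, arXiv:2610.10439.

\bibitem[BM77]{BM} E.~Bombieri and D.~Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977.

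\bibitem[Bos01]{Bos} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem[BH20]{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020).

\bibitem[EKL95]{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

\bibitem[Fal91]{Fal} G.~Faltings, \emph{Diophantine approximation on abelian varieties}, Ann. of Math. \textbf{133} (1991).

\bibitem[HJL26]{HJL} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[Kaw92]{Kaw} Y.~Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. \textbf{108} (1992).

\bibitem[Kle71]{Kle} S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA~6, Expos\'e XIII, Lecture Notes in Math. \textbf{225}, Springer, 1971.

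\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Lec60]{Lec} C.~Lech, \emph{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960).

\bibitem[Miy88]{Miy} Y.~Miyaoka, \emph{Abundance conjecture for 3-folds: case $\nu=1$}, Compositio Math. \textbf{68} (1988).

\bibitem[Muk78]{Muk} S.~Mukai, \emph{Semi-homogeneous vector bundles on an abelian variety}, J. Math. Kyoto Univ. \textbf{18} (1978).

\bibitem[Mum69]{Mum} D.~Mumford, \emph{Enriques' classification of surfaces in char $p$, I}, in: Global Analysis, Univ. Tokyo Press, 1969.

\bibitem[Ope26a]{OA0} OpenAI, \emph{Log abundance in characteristic zero}, preprint, 2026, github.com/openai/math.

\bibitem[Ope26b]{OAp} OpenAI, \emph{Log abundance in numerical dimension one for threefolds in positive characteristic}, preprint, 2026, github.com/openai/math.

\bibitem[Pos23]{Pos} Q.~Posva, \emph{Abundance for slc surfaces over arbitrary fields}, \'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~5.

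\bibitem[Qin26]{Qin} S.~Qin, \emph{Abundance for semi log canonical threefolds in positive characteristic}, arXiv:2611.35857.

\bibitem[Sen69]{Sen} S.~Sen, \emph{On automorphisms of local fields}, Ann. of Math. \textbf{90} (1969).

\bibitem[Sic69]{Sic} J.~Siciak, \emph{Separately analytic functions and envelopes of holomorphy of some lower dimensional subsets of $\mathbb C^n$}, Ann. Polon. Math. \textbf{22} (1969).

\bibitem[Tan16]{Tan} H.~Tanaka, \emph{Abundance theorem for semi log canonical surfaces in positive characteristic}, Osaka J. Math. \textbf{53} (2016).

\bibitem[Tot09]{Tot} B.~Totaro, \emph{Moving codimension-one subvarieties over finite fields}, Amer. J. Math. \textbf{131} (2009).

\bibitem[Win04]{Win} J.-P.~Wintenberger, \emph{Automorphismes des corps locaux de caract\'eristique $p$}, J. Th\'eor. Nombres Bordeaux \textbf{16} (2004).

\bibitem[Xu23]{Xu} Z.~Xu, \emph{Abundance for threefolds in positive characteristic when $\nu=2$}, preprint, 2023.

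\end{thebibliography}

\end{document}
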